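\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}[theorem]

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathsf{T}}
\renewcommand{\hat}{\widehat}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\Vert\,#2)}
\newcommand{\KLbar}[2]{\overline{\mathrm{KL}}(#1\,\Vert\,#2)}
\DeclareMathOperator*{\argmin}{argmin}

\title{A Short Proof of the Risk Bound for\\ Exponential Family Trend Filtering on Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sadhanala, Bassett, Sharpnack and McDonald bounded the Kullback--Leibler risk of
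trend filtering for exponential family data on a lattice. Their analysis passes
through the singular value decomposition of a high-order difference operator, and
most of the work lies in controlling its singular values and vectors. We give a
short, self-contained proof in which the pseudoinverse of this operator is replaced
by an explicit inverse built from piecewise polynomials on dyadic blocks. Lagrange
interpolation, cumulative sums and a geometric series then give the bound for every
order, dimension and level of heteroskedasticity, with no loss in the logarithms.
We also recover the spectral form of the bound with its original constants.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Counts, waiting times and squared fluctuations recorded on a grid are commonly
described by an exponential family whose parameter varies from site to site. Let
$y_1,\ldots,y_n$ be independent, one for each vertex of a lattice, with densities
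\begin{equation}
\label{eq:model}
p(y_i\mid\theta_i^*)=h(y_i)\exp\{y_i\theta_i^*-\psi(\theta_i^*)\}.
\end{equation}
Trend filtering estimates $\theta^*$ by penalizing the likelihood with the $\ell_1$
norm of high-order differences. The main result of \citet{SBSM2022}, their Theorem~1
together with its evaluation in their Corollary~1.1, bounds the Kullback--Leibler
(KL) risk of this procedure with no assumption on the curvature of $\psi$. This paper
gives a simpler proof of that result. We begin with the setting.

\paragraph{Notation.}
Fix integers $k\ge0$ and $d\ge1$, and put $r=k+1$, $\alpha=r/d$ and $\kappa=r^d$. The
lattice is $[N]^d$, where $[N]=\{1,\ldots,N\}$, $N>r$ and $n=N^d$. Let
$\Delta\in\R^{(N-r)\times N}$ take $r$th forward differences, and let
$D_j=I^{\otimes(j-1)}\otimes\Delta\otimes I^{\otimes(d-j)}$ apply it along the $j$th
axis. Stacking $D_1,\ldots,D_d$ gives the matrix $D$, which has $m=d(N-r)N^{d-1}$ rows.
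Its null space $\cN$ consists of the polynomials of degree at most $k$ in each
coordinate and has dimension $\kappa$. The orthogonal projection onto $\cN$ is $P_\cN$.

We write $\|x\|_n=\|x\|_2/\sqrt n$, $\odot$ for the entrywise product, and
$\vee,\wedge$ for maximum and minimum. For a matrix, $\|\cdot\|_{\max}$ is the largest
absolute entry, $\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|_{1\to1}$ is the
largest $\ell_1$ norm of a column, which is also the operator norm on $\ell_1$.
Constants hidden in $\lesssim$ and $\asymp$ depend only on $k$, $d$ and the constants
in any scaling assumption. Finally, $\gamma_p=(\log n)^{1/p}$ if $p\alpha=1$, and
$\gamma_p=1$ otherwise.

\subsection{Estimators}

The \emph{penalized MLE} of \citet{SBSM2022} carries a second penalty on the part of
$\theta$ that $D$ annihilates:
\begin{equation}
\label{eq:mle}
\hat\theta=\argmin_\theta\ \frac1n\sum_{i=1}^n\{\psi(\theta_i)-y_i\theta_i\}
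+\lambda_1\|D\theta\|_1+\lambda_2\|P_\cN\theta\|_2 .
\end{equation}
Here $\psi=+\infty$ outside the natural parameter space. The \emph{mean trend filter}
targets $\beta^*=E[y]$ instead:
\begin{equation}
\label{eq:lsq}
\hat\beta=\argmin_\beta\ \frac1{2n}\|y-\beta\|_2^2+\lambda\|D\beta\|_1 .
\end{equation}

\subsection{Properties of exponential families}

Each $\theta_i^*$ is assumed to be interior to the natural parameter space, so that
$\beta_i^*=\psi'(\theta_i^*)$. We use only two features of \eqref{eq:model}. First, the
errors $\epsilon_i=y_i-\beta_i^*$ are independent, centered and sub-exponential: there
are vectors $\nu,b\in[0,\infty)^n$ with
\begin{equation}
\label{eq:se}
E[e^{z\epsilon_i}]\le e^{\nu_i^2z^2/2}\qquad\text{whenever }|z|\,b_i<1 .
\end{equation}
By Fatou's lemma this also holds when $|z|\,b_i=1$. We exclude the noiseless case
$\nu=0$. Second, the KL divergence is
\begin{equation}
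\label{eq:kl}
\KL{\theta^*}{\theta}=\sum_{i=1}^n\{\psi(\theta_i)-\psi(\theta_i^*)
-\beta_i^*(\theta_i-\theta_i^*)\}\ \ge\ 0 .
\end{equation}
We write $\overline{\mathrm{KL}}=\mathrm{KL}/n$.

\subsection{Summary of our contributions}

The bound of \citet{SBSM2022} is expressed through two quantities that must themselves
be estimated: an incoherence constant $\mu$ for the singular vectors of $D$, and sums
of inverse singular values. The sums take five lemmas there (Lemmas~11--15), which
draw on two more from \citet{SWHT2024}. The boundedness of $\mu$ is a separate result
of \citet{SWST2017}, resting on the asymptotics of Toeplitz eigenvectors
\citep{BBGM2016}. We remove both steps.
\begin{enumerate}
\item We prove the risk bound with explicit constants in place of the spectral ones
(Theorem~\ref{thm:main}(b)), and read off the rates (Corollary~\ref{cor:rates}). No
singular value or singular vector appears in this proof, and it cites no other paper.
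\item We show that nothing is lost. The explicit constants are never of larger order
than the spectral ones (Proposition~\ref{prop:compare}), and the spectral statement
itself follows in a few more lines, with its exact constants and a smaller failure
probability (Theorem~\ref{thm:main}(a)).
\item The same construction, stopped at an intermediate scale, gives the nearly
minimax rates of the mean trend filter (Section~\ref{sec:mean}).
\end{enumerate}

\subsection{Overview of the proof}

The risk bound reduces to an inequality for $\epsilon^\T\theta$ that is uniform in
$\theta$. This reduction is standard \citep[Chapter~6]{BvdG2011}, and we share it with
\citet{SBSM2022}. The inequality in turn follows from \emph{any} identity
$I=P_\cN+GD$ in which $G$ has small columns. The earlier proof takes $G=D^\dagger$,
and our proof of Theorem~\ref{thm:main}(a) is a condensed form of that argument.

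The new step is a different choice of $G$. Let $Q_s$ project onto piecewise polynomials
on boxes of side about $s$. Summing $r$ times within a box recovers $(I-Q_s)\theta$
from $D\theta$, at a cost of $s^r$ in $\ell_1$. The entries of $Q_{s/2}-Q_s$ are of
order $s^{-d}$. Adding over dyadic $s$ gives a matrix $G$ whose columns satisfy
\[
\|g\|_\infty\lesssim\sum_s s^{r-d},\qquad \|g\|_2^2\lesssim\sum_s s^{2r-d}.
\]
The changes of regime at $\alpha=1$ and $\alpha=1/2$ occur where these geometric series
have ratio one. Table~\ref{tab:compare} compares the two routes. The whole proof is
Appendix~\ref{app:main}.

\begin{table}[t]
\centering
\caption{Ingredients needed to reach the rates for the penalized MLE.}
\label{tab:compare}
\smallskip
\begin{tabular}{@{}lll@{}}
\toprule
Step & \citet{SBSM2022} & This paper\\
\midrule
Tail bound & Bernstein's inequality & one exponential moment\\
Inverse of $D$ & pseudoinverse, through the SVD & cumulative sums on dyadic blocks\\
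Singular vectors & incoherence, from earlier work & not needed\\
Singular values & five lemmas, and two cited ones & not needed\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}

Trend filtering originates with \citet{SDN2006} and \citet{KKBG2009}; see
\citet{Tib2014} for the univariate theory. On graphs, \citet{WSST2016} introduced the
incoherence method, and \citet{HR2016} obtained near-optimal rates for $k=0$ by bounding
the columns of $D^\dagger$. \citet{SWST2017,SWHT2024} carried the spectral method to
all $k$ and $d$ for Gaussian noise. Its adaptation by \citet{SBSM2022} is the only
earlier proof that we know for exponential families in this generality.

The closest precedent for our route is in an appendix of \citet{HR2016}, which treats
$k=0$, $d=2$ and Gaussian noise with Haar wavelets. It invokes a coefficient decay
theorem from \citet{NW2013} and loses a logarithmic factor. \citet{ALM2021} use
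multiscale methods for total variation in the white noise model, and \citet{CG2021} use
dyadic piecewise polynomial approximation to analyze decision trees. Recently,
\citet{CG2026} and \citet{Zhang2026} have studied first-order total variation penalties
pointwise, through level sets rather than spectra.

Our tools are classical in approximation theory. Piecewise polynomial approximation on
dyadic cubes goes back to \citet{BS1967}, and the ranges of $Q_{s/2}-Q_s$ are discrete
versions of the multiwavelet spaces of \citet{Alpert1993}. The identity $I=P_\cN+GD$ is
a lattice analogue of the integral representations of a function by its pure partial
derivatives \citep{BIN1978}. What we add is a short discrete construction, and the
observation that it can replace the spectral analysis.

\section{Penalized MLE}
\label{sec:mle}

We first isolate the property of $D$ that the analysis needs, and then state the error
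bounds.

\subsection{Splitting the identity}

By a \emph{splitting with constants $(q,\mu,L_1,L_2)$} we mean an identity
\begin{equation}
\label{eq:split}
I=P+GD
\end{equation}
with two properties. The matrix $P$ projects orthogonally onto the span of $q$
orthonormal vectors $v$, each with $\|v\|_\infty\le\mu/\sqrt n$. Every column $g$ of
$G\in\R^{n\times m}$ has $\|g\|_\infty\le L_1$ and $\|g\|_2\le L_2$. Given such
constants and $t\ge1$, set
\begin{equation}
\label{eq:AB}
\begin{aligned}
A_n&=2t\mu\sqrt{q/n}\,\big(\|\nu\|_2\vee\|b\|_\infty\big),\\
B_n&=2t\big(\min\{\|\nu\|_\infty L_2,\ \|\nu\|_2L_1\}\vee\|b\|_\infty L_1\big).
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:noise}
For any splitting, with probability at least $1-4(m+q)e^{-2t}$,
\[
|\epsilon^\T\theta|\le A_n\|P\theta\|_2+B_n\|D\theta\|_1\qquad\text{for all }\theta\in\R^n .
\]
\end{lemma}

\paragraph{The dyadic splitting.}
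Let $\cS$ be the set of numbers $N,N/2,N/4,\ldots$ that exceed $1$. For $p=1,2$ define
\begin{equation}
\label{eq:ell}
\Lambda_p=\Big(\sum_{s\in\cS}s^{pr-d}\Big)^{1/p}\ \lesssim\ \gamma_p\,n^{(\alpha-1/p)_+}.
\end{equation}
The inequality holds because the sum is at most $2$ if $pr<d$, equals
$\lceil\log_2N\rceil$ if $pr=d$, and is at most $2N^{pr-d}$ if $pr>d$. Put
$K=(2r)^{2r}$ and $C=2^{r+1}(2K)^{2d}$.

\begin{lemma}
\label{lem:dyadic}
There is a splitting with $P=P_\cN$ and constants $(\kappa,K^{d/2},C\Lambda_1,C\Lambda_2)$.
\end{lemma}

The two lemmas are proved in Appendices~\ref{app:noise} and~\ref{app:dyadic}.

\paragraph{The spectral splitting.}
Let $\rho_1\le\cdots\le\rho_N$ be the eigenvalues of $\Delta^\T\Delta$. Then $D^\T D$ has
eigenvalues $\xi_i^2=\rho_{i_1}+\cdots+\rho_{i_d}$, $i\in[N]^d$, which vanish exactly for
$i\in[r]^d$. Let $v_i$ be orthonormal eigenvectors, and let $u_i=Dv_i/\xi_i$ when
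$\xi_i>0$. Let $\mu$ be an incoherence constant, meaning that all $u_i$ and $v_i$ have
entries at most $\mu/\sqrt n$ in absolute value.\footnote{The sentence introducing $\mu$
in \citet{SBSM2022} mentions the left singular vectors only. Their proofs (Lemmas~9
and~10) apply the bound $\mu/\sqrt n$ to both families, and we follow that usage.}
Necessarily $\mu\ge1$. For $[r]^d\subseteq J\subseteq[N]^d$ put
\[
L_{J,p}=\Big(\frac{\mu^2}{n}\sum_{i\notin J}\xi_i^{-p}\Big)^{1/p},
\qquad L_{\kappa,p}=L_{[r]^d,p}.
\]
Since $u_i^\T D=\xi_iv_i^\T$, the matrices
\begin{equation}
\label{eq:spectral}
P=\sum_{i\in J}v_iv_i^\T,\qquad G=\sum_{i\notin J}\xi_i^{-1}v_iu_i^\T
\end{equation}
satisfy \eqref{eq:split}. Each column of $G$ has the form $\sum_{i\notin J}c_iv_i$ with
$|c_i|\le\mu/(\sqrt n\,\xi_i)$. By the triangle inequality and orthonormality,
\eqref{eq:spectral} is therefore a splitting with constants $(|J|,\mu,L_{J,1},L_{J,2})$.

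\subsection{Error bounds for penalized MLE}

\begin{theorem}
\label{thm:main}
Let $t\ge1$, and define $A_n,B_n$ by \eqref{eq:AB} using either
\begin{itemize}
\item[(a)] the spectral constants $(\kappa,\mu,L_{\kappa,1},L_{\kappa,2})$, or
\item[(b)] the explicit constants $(\kappa,K^{d/2},C\Lambda_1,C\Lambda_2)$.
\end{itemize}
Take $\lambda_1=2B_n/n$ and $\lambda_2=2A_n/n$ in \eqref{eq:mle}. With probability at
least $1-4nde^{-2t}$,
\[
n\,\KLbar{\theta^*}{\hat\theta}+A_n\|P_\cN\hat\theta\|_2+B_n\|D\hat\theta\|_1
\ \le\ 3\big(A_n\|P_\cN\theta^*\|_2+B_n\|D\theta^*\|_1\big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:thm}. The terms on the left are nonnegative, so
part~(a) contains both inequalities of Theorem~1 of \citet{SBSM2022}, where the failure
probability is $4nde^{-t}$. Part~(b) needs no further estimates, and substituting
\eqref{eq:ell} gives the rates of their Corollary~1.1 (Appendix~\ref{app:cor}).

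\begin{corollary}
\label{cor:rates}
Suppose that $\|D\theta^*\|_1\lesssim n^{1-\alpha}$ and $\|P_\cN\theta^*\|_n\lesssim1$.
Under the tuning in (b), $\KLbar{\theta^*}{\hat\theta}\lesssim t\,r_n$ with probability at
least $1-4nde^{-2t}$, where
\[
r_n=\begin{cases}
(\|\nu\|_\infty+\|b\|_\infty)\,n^{-\alpha}, & \alpha<1/2,\\
\|b\|_\infty n^{-\alpha}\gamma_1+
\min\{\|\nu\|_\infty n^{-1/2}\gamma_2,\ \|\nu\|_2n^{-\alpha}\gamma_1\}, & 1/2\le\alpha\le1,\\
(\|\nu\|_2+\|b\|_\infty)/n, & \alpha>1 .
\end{cases}
\]
In particular, $t=\log n$ gives $\KLbar{\theta^*}{\hat\theta}=O_\P(r_n\log n)$.
\end{corollary}

The next result, proved in Appendix~\ref{app:eig}, is not used above. It serves only to
compare the two tunings.

\begin{proposition}
\label{prop:compare}
For $p=1,2$, we have $L_{\kappa,p}\asymp\mu^{2/p}\Lambda_p$.
\end{proposition}

Since $\mu\ge1$, the bound in (b) is at most a constant multiple of the bound in (a),
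for every signal and every $\nu,b$. In the other direction,
Corollary~\ref{cor:rates} also holds under the tuning in (a), with the factor $\mu^2$
that \citet{SBSM2022} absorb into the $O_\P$ notation.

\section{Error bounds for the Mean Trend Filter}
\label{sec:mean}

With squared error loss, the term $\|P\theta\|_2$ is controlled by the loss itself, so
$P$ may have any rank.

\begin{theorem}
\label{thm:mean}
Take any splitting, $t\ge1$, and $\lambda=B_n/n$ in \eqref{eq:lsq}. With probability at
least $1-4nde^{-t}$,
\[
\|\hat\beta-\beta^*\|_n^2\le\frac{4A_n^2}{n}+\frac{8B_n}{n}\|D\beta^*\|_1 .
\]
\end{theorem}

For the splitting \eqref{eq:spectral}, this is Theorem~3 of \citet{SBSM2022}. A truncated
dyadic splitting gives the rates of their Corollary~3.1.

\begin{corollary}
\label{cor:mean}
Suppose that $\|\nu\|_\infty\vee\|b\|_\infty\le\omega$ and
$\|D\beta^*\|_1\lesssim n^{1-\alpha}$. For a suitable $\lambda$,
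\[
\|\hat\beta-\beta^*\|_n^2=\begin{cases}
O_\P\big(\omega^2n^{-1}\log^2n+\omega\gamma_2n^{-\alpha}\log n\big), & \alpha\le1/2,\\[2pt]
O_\P\big((\omega^2n^{-1}\log^2n)^{2\alpha/(2\alpha+1)}\big), &
\alpha>1/2,\ \ n^{-\alpha}\le\omega\log n\lesssim\sqrt n .
\end{cases}
\]
\end{corollary}

Both proofs are in Appendix~\ref{app:mean}.

\section{Discussion}

The risk bounds for trend filtering on a lattice need only some inverse of $D$ modulo
polynomials with small columns, and such an inverse is easier to build than $D^\dagger$
is to analyze. We have not optimized $K$ and $C$, so the explicit tuning indicates the
order of $\lambda_1,\lambda_2$ rather than values for practical use. The dyadic
construction relies on the product structure of the lattice, while
Lemma~\ref{lem:noise} applies to any penalty matrix. \citet{SBSM2022} suspect that the
rate $n^{-1/2}$ for the penalized MLE is loose when $\alpha>1/2$; we have reproved
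that rate and do not address its sharpness.

\appendix

\section{Proofs for the penalized MLE}
\label{app:main}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:thm}

\begin{proof}
Let $\tau(\theta)=A_n\|P_\cN\theta\|_2+B_n\|D\theta\|_1$, which is a norm. Apply
Lemma~\ref{lem:noise} to the splitting \eqref{eq:spectral} with $J=[r]^d$ in case (a), and
to that of Lemma~\ref{lem:dyadic} in case (b). Both have $P=P_\cN$, and
$m+\kappa=nd-drN^{d-1}+r^d\le nd$. So with probability at least $1-4nde^{-2t}$ we have
$|\epsilon^\T\theta|\le\tau(\theta)$ for all $\theta$. Let $F$ be $n$ times the objective in
\eqref{eq:mle}. On this event, \eqref{eq:kl} gives
\begin{align*}
F(\theta)-F(\theta^*)
&=\KL{\theta^*}{\theta}-\epsilon^\T(\theta-\theta^*)+2\tau(\theta)-2\tau(\theta^*)\\
&\ge\KL{\theta^*}{\theta}+\tau(\theta)-3\tau(\theta^*).
\end{align*}
Thus the lower semicontinuous function $F$ is coercive and attains its minimum. At
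$\theta=\hat\theta$ the left side is nonpositive, which is the claim.
\end{proof}

\subsection{Empirical process bound}
\label{app:noise}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Suppose $a\in\R^n$ satisfies $\|\nu\odot a\|_2\vee\|b\odot a\|_\infty\le M$. If $M>0$,
independence and \eqref{eq:se} give $E[e^{\pm a^\T\epsilon/M}]\le e^{1/2}$, so by Markov's
inequality
\[
\P(|a^\T\epsilon|>2tM)\le2e^{1/2-2t}\le4e^{-2t}.
\]
(If $M=0$, then $a^\T\epsilon=0$ almost surely.) By \eqref{eq:AB}, we may take
$2tM=A_n/\sqrt q$ for each of the $q$ orthonormal vectors defining $P$, and $2tM=B_n$ for
each of the $m$ columns of $G$. Hence $\|P\epsilon\|_2\le A_n$ and
$\|G^\T\epsilon\|_\infty\le B_n$ outside an event of probability at most $4(m+q)e^{-2t}$. Now
apply H\"older's inequality to
$\epsilon^\T\theta=(P\epsilon)^\T P\theta+(G^\T\epsilon)^\T D\theta$.
\end{proof}

\subsection{The dyadic splitting}
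\label{app:dyadic}

\begin{proof}[Proof of Lemma~\ref{lem:dyadic}]
For $s=N2^{-l}>1/2$ with $l\ge0$ an integer, the \emph{blocks at scale $s$} are the nonempty
sets $[N]\cap((a-1)s,as]$, $a\in[2^l]$. The number $w$ of points in a block satisfies
$1\vee\lfloor s\rfloor\le w\le\lceil s\rceil$, and so $s/2\le w\le2s$. Let $\Pi_s$ be the
orthogonal projection of $\R^N$ onto the vectors that are polynomial of degree at most $k$
on each block, and let $Q_s=\Pi_s^{\otimes d}$. The partitions are nested, $Q_N=P_\cN$, and
$Q_s=I$ when $s\le1$. Therefore
\[
W_s=Q_{s/2}-Q_s,\qquad s\in\cS,
\]
are projections onto mutually orthogonal subspaces, with $W_sQ_s=0$ and
$\sum_{s\in\cS}W_s=I-P_\cN$.

\paragraph{The projections have small entries.}
A polynomial $f$ of degree at most $k$ on a block of $w$ points satisfies
\begin{equation}
\label{eq:flat}
\|f\|_\infty^2\le(K/w)\,\|f\|_2^2 .
\end{equation}
This is trivial if $w<r$. Otherwise let $a=\lfloor w/r\rfloor\ge w/(2r)$. The block contains
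$a$ disjoint $r$-term progressions of step $a$, and on one of them the squares of $f$ sum to
at most $\|f\|_2^2/a$. The Lagrange basis polynomials of that progression are bounded on the
block by $(w/a)^k\le(2r)^k$. Interpolation and the Cauchy--Schwarz inequality give
$\|f\|_\infty^2\le r(2r)^{2k}\|f\|_2^2/a$, which implies \eqref{eq:flat}.

Taking $w=N$ shows that the tensor products of the orthonormal polynomials on $[N]$, which
form an orthonormal basis of $\cN$, are bounded by $K^{d/2}/\sqrt n$. Next, a column
$f=\Pi_se_x$ is a polynomial on one block and zero elsewhere, and
$\|f\|_2^2=f_x\le\|f\|_\infty$. So \eqref{eq:flat} gives $\|f\|_\infty\le K/w$, whence
$\|\Pi_s\|_{1\to1}\le K$ and $\|\Pi_s\|_{\max}\le2K/s$. The largest absolute entry of a
positive semidefinite matrix is on its diagonal, and $0\preceq W_s\preceq Q_{s/2}$. Thus
\begin{equation}
\label{eq:W}
\|W_s\|_{\max}\le(4K/s)^d .
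\end{equation}

\paragraph{The residual is a sum of differences.}
Let $f\in\R^N$. On a block with $w>r$ points, take the $w-r$ entries of $\Delta f$ that
involve only that block, and apply $r$ times the cumulative sum
$z\mapsto(0,z_1,z_1+z_2,\ldots)$. Each application lengthens the vector by one and multiplies
its $\ell_1$ norm by at most $w\le2s$. The result has the same $r$th differences as $f$ on
the block, so it differs from $f$ there by a polynomial of degree at most $k$. On a block with
$w\le r$ points, $f$ is already such a polynomial, and we return zero. This defines a matrix
$T_s$ with
\[
I-\Pi_s=(I-\Pi_s)T_s\Delta,\qquad\|T_s\|_{1\to1}\le(2s)^r .
\]
Telescoping over the axes,
\begin{align*}
I-Q_s&=\sum_{j=1}^d\Pi_s^{\otimes(j-1)}\otimes(I-\Pi_s)\otimes I^{\otimes(d-j)}\\
&=\sum_{j=1}^d\Big[\Pi_s^{\otimes(j-1)}\otimes(I-\Pi_s)T_s\otimes I^{\otimes(d-j)}\Big]D_j .
\end{align*}
Place the $d$ bracketed matrices side by side to form $H_s$. As $\|\cdot\|_{1\to1}$ is
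multiplicative over Kronecker products,
\begin{equation}
\label{eq:H}
I-Q_s=H_sD,\qquad\|H_s\|_{1\to1}\le K^{d-1}(1+K)(2s)^r\le2K^d(2s)^r .
\end{equation}

\paragraph{Adding the scales.}
Set
\begin{equation}
\label{eq:G}
G=\sum_{s\in\cS}W_sH_s .
\end{equation}
Then $GD=\sum_sW_s(I-Q_s)=\sum_sW_s=I-P_\cN$. A column of $G$ is $g=\sum_sW_sh_s$, where $h_s$
is the corresponding column of $H_s$, and the summands are orthogonal. By \eqref{eq:W} and
\eqref{eq:H},
\begin{align*}
\|g\|_\infty&\le\sum_s\|W_s\|_{\max}\|h_s\|_1\le C\sum_ss^{r-d}=C\Lambda_1,\\
\|g\|_2^2=\sum_sh_s^\T W_sh_s&\le\sum_s\|W_s\|_{\max}\|h_s\|_1^2
\le C^2\sum_ss^{2r-d}=C^2\Lambda_2^2 .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Corollary~\ref{cor:rates}}
\label{app:cor}

\begin{proof}
By \eqref{eq:ell}, $\Lambda_pn^{-\alpha}\lesssim\gamma_pn^{-(\alpha\wedge1/p)}$. So
Theorem~\ref{thm:main}(b) bounds $\KLbar{\theta^*}{\hat\theta}/t$ by a constant times
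\[
\frac{\|\nu\|_2\vee\|b\|_\infty}{n}
+\min\Big\{\frac{\|\nu\|_\infty\gamma_2}{n^{\alpha\wedge1/2}},\
\frac{\|\nu\|_2\gamma_1}{n^{\alpha\wedge1}}\Big\}
+\frac{\|b\|_\infty\gamma_1}{n^{\alpha\wedge1}} .
\]
Because $\|\nu\|_2\le\sqrt n\|\nu\|_\infty$, the first term is dominated by the other two.
To obtain $r_n$, keep the first entry of the minimum when $\alpha<1/2$, the second when
$\alpha>1$, and both otherwise.
\end{proof}

\section{Proofs of the complementary results}

\subsection{Eigenvalue bounds}
\label{app:eig}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
We must show that $\sum_i\xi_i^{-p}\asymp n\Lambda_p^p$, where $i$ runs over
$[N]^d\setminus[r]^d$. For $G$ in \eqref{eq:G} we have $Gu_i=GDv_i/\xi_i=v_i/\xi_i$. The
$u_i$ are orthonormal, as are the $v_i$, so
\begin{align*}
\sum_i\xi_i^{-2}&=\sum_i\|Gu_i\|_2^2\le\|G\|_F^2\lesssim n\Lambda_2^2,\\
\sum_i\xi_i^{-1}&=\sum_s\sum_i(W_sv_i)^\T W_sH_su_i
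\le\sum_s\|W_s\|_F\|W_sH_s\|_F\lesssim n\Lambda_1 .
\end{align*}
The last step uses $\|W_s\|_F^2=\operatorname{tr}W_s\lesssim ns^{-d}$ and
$\|W_sH_s\|_F^2\le m\|W_s\|_{\max}\|H_s\|_{1\to1}^2\lesssim ns^{2r-d}$.

For the lower bound, $\Delta$ consists of some of the rows of the cyclic $r$th difference
matrix, whose singular values are $|2\sin(\pi a/N)|^r$ for $a$ modulo $N$. For $j\in[N]$, at
least $j$ residues have a representative with $|a|\le j/2$. Deleting rows cannot increase the
eigenvalues of the Gram matrix, so $\rho_j\le(\pi j/N)^{2r}$. At least $j^{d-1}$ indices $i$
have largest coordinate $j$, and for these $\xi_i\lesssim(j/N)^r$. Hence
\[
\frac1n\sum_i\xi_i^{-p}\gtrsim N^{pr-d}\sum_{j=r+1}^Nj^{d-1-pr}
\gtrsim\gamma_p^p\,n^{(p\alpha-1)_+}\gtrsim\Lambda_p^p .\qedhere
\]
\end{proof}

\subsection{Proofs for the Mean Trend Filter}
\label{app:mean}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
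The argument is that of \citet{WSST2016}. The event of Lemma~\ref{lem:noise} fails with
probability at most $8nde^{-2t}\le4nde^{-t}$. On that event, with $\delta=\hat\beta-\beta^*$,
optimality gives
\begin{align*}
\tfrac12\|\delta\|_2^2&\le\epsilon^\T\delta+B_n\big(\|D\beta^*\|_1-\|D\hat\beta\|_1\big)\\
&\le A_n\|\delta\|_2+2B_n\|D\beta^*\|_1
\le\tfrac14\|\delta\|_2^2+A_n^2+2B_n\|D\beta^*\|_1 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mean}]
Let $t=\log n$. If $\alpha\le1/2$, the splitting of Lemma~\ref{lem:dyadic} has
$A_n\lesssim t\omega$ and $B_n\lesssim t\omega\gamma_2$, and Theorem~\ref{thm:mean} gives the
claim.

Let $\alpha>1/2$, and take $\sigma\in\cS$ with $\sigma>r$. Keeping only the terms
$s\le\sigma$ in \eqref{eq:G} gives $I=Q_\sigma+G_\sigma D$. The column bounds at the end of
Appendix~\ref{app:dyadic}, summed over $s\le\sigma$, give $L_1,L_2\lesssim\sigma^{r-d/2}$.

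It remains to find a basis with small entries for the range of $Q_\sigma$. Each of the
$N/\sigma$ blocks carries $r$ orthonormal polynomials, bounded by $\sqrt{2K/\sigma}$ according
to \eqref{eq:flat}. Since $N/\sigma$ is a power of two, there is an orthogonal (Hadamard)
matrix of that order with entries $\pm\sqrt{\sigma/N}$. Using it to combine the polynomials of
each degree across blocks yields an orthonormal basis of the range of $\Pi_\sigma$ bounded by
$\sqrt{2K/N}$. Tensor products then give a splitting with $q=\kappa n/\sigma^d$ and
$\mu=(2K)^{d/2}$.

By Lemma~\ref{lem:noise}, the inequality of Theorem~\ref{thm:mean} holds with probability at
least $1-8d/n$, and it reads
\[
\|\hat\beta-\beta^*\|_n^2\lesssim(t\omega)^2\sigma^{-d}+t\omega\,\sigma^{r-d/2}n^{-\alpha}.
\]
The condition $n^{-\alpha}\le t\omega\lesssim\sqrt n$ allows the choice
$\sigma^d\asymp(t\omega n^\alpha)^{2/(2\alpha+1)}$. Both terms are then of order
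$(t^2\omega^2/n)^{2\alpha/(2\alpha+1)}$.
\end{proof}

\end{document}
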